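\documentclass{ws-procs975x65}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\stat}{\mathop{\rm stat}}

\begin{document}

\title{Worldline couplings of a Kerr black hole in equilibrium\\
to all orders in curvature and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
The spin-induced worldline couplings of a compact object are known to all orders in spin at linear
order in the curvature. For a Kerr black hole, matching to General Relativity has so far reached
quadratic order. We determine here the tree-level Kerr couplings to all orders in both curvature and
spin, for all operators that survive in stationary axisymmetric tidal fields. They are generated by
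the stationary value of a single function of three variables. We match to exact sub-extremal black
holes in backgrounds with arbitrary electric and magnetic tidal moments. Their exterior field is shown
to be analytic in the mass and the spin, so that the tree-level part is unambiguous.
\end{abstract}

\keywords{Effective field theories; Post-Newtonian theory; Kerr black holes; Wilson coefficients.}

\bodymatter

\section{Introduction}

The effective field theory (EFT) of the binary inspiral replaces each compact object by a worldline,
and its structure by Wilson coefficients\cite{GR,Porto}. For rotating objects, Levi and Steinhoff
obtained the couplings linear in the curvature to all orders in spin, with unit coefficients for a Kerr
black hole\cite{LS}. These couplings underlie the conservative dynamics to fourth post-Newtonian (4PN)
order reported in Ref.~\refcite{Levi}, and its later extensions\cite{LY,BKSKV}. Higher orders also
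require the couplings that are nonlinear in the curvature.

At quadratic order the Kerr coefficients have been extracted from the Teukolsky equation, at tree
level\cite{BGKV,SV,BCPSS} and recently with loops\cite{BDHJ}, and an action to all orders in spin has
been built from a proposed Compton amplitude\cite{BCJ}. From the fifth order in spin, this matching
involves non-polynomial functions of the spin, whose tree-level part is not unique. Actions to all
orders in curvature have also been proposed\cite{GMOOV,Kim}. They are guided by self-dual backgrounds,
and their mixed-helicity terms rest on further assumptions. Separately, the nonlinear static Love
numbers of Kerr have been found to vanish in near-zone prescriptions\cite{GKR,LoveKN}, and
Ref.~\refcite{LoveKN} leaves their relation to Wilson coefficients as an open question. We know of no
matching of the spin-induced couplings to a real rotating black hole beyond quadratic order in the
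curvature.

Here we carry out such a matching at every order, for stationary axisymmetric tides. This is the
equilibrium sector, since a horizon that rotates relative to a stationary environment must be
axisymmetric\cite{Hawking}. We use the soliton method\cite{BZ,Neu}, which has long been applied to
rotating black holes in static backgrounds\cite{Tom,BDM}. The form of our result was suggested by the
picture of Kerr as a pair of nuts\cite{GH,KimNJ}, but the derivation does not rely on that picture.

\section{Effective Field Theory Of A Spinning Particle}

\subsection{The couplings}

We set $c=1$, use the signature $(-+++)$, and write the conservative action in first order
form\cite{Steinhoff,SV}:
\be\label{action}
S_{\rm pp}=\int d\tau\left[p_\mu\dot y^\mu+\frac12S_{\mu\nu}\Omega^{\mu\nu}
-\frac{\lambda}{2}\left(p^2+\cM^2\right)+L_\perp\right],\qquad S^{\mu\nu}p_\nu=0.
\ee
The isolated object has mass $m$ and spin vector $ma^\mu$, of length $J=ma$. The electric and magnetic
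curvatures refer to $u^\mu=p^\mu/\sqrt{-p^2}$. Their signs are such that $E_{ij}$ is the Hessian of the
Newtonian potential, and the force on a spin is $-B_{ij}S^j$. With derivatives acting only on the
Riemann tensor, we define for $\ell\ge2$
\be\label{ops}
x_\ell\equiv E_\ell+iB_\ell\equiv a^{\mu_1}\cdots a^{\mu_\ell}\nabla_{\mu_\ell}\cdots\nabla_{\mu_3}
\left(E_{\mu_1\mu_2}+iB_{\mu_1\mu_2}\right),\qquad c_\ell\equiv\frac{(-i)^\ell}{\ell!}\,x_\ell.
\ee
In these conventions the couplings of Ref.~\refcite{LS} read
\be\label{linear}
\cM/m=1+\sum_{\ell\ge2}C_\ell\re c_\ell+O(x^2).
\ee

By the tree-level action we mean, as usual, the one that gives the field of the object at first order
in $G$, at fixed $m$, $J$ and external tides. Each of its operators has as many powers of $a^\mu$ as
derivatives of the metric.

In vacuum, the derivatives of the Riemann tensor are polynomials in the symmetric trace-free tidal
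tensors and their derivatives along $u^\mu$\cite{BDF}. The standard field redefinitions, which remove
accelerations, allow us to replace the latter by derivatives along the worldline. The tidal components
that are invariant under rotations about $a^\mu$ are the $x_\ell$, up to nonlinear terms. We can
therefore take $\cM$ to be a power series in the $E_\ell$ and $B_\ell$, and collect all other operators
in $L_\perp$. Each term of $L_\perp$ contains a non-invariant component or a worldline derivative, and so
vanishes in stationary axisymmetric configurations.

Our main result is that the tree-level mass function of a Kerr black hole is
\be\label{main}
\cM=m\,\stat_{\mu,z,g}\left[\frac1{2\mu}+\frac\mu2\re e_g\Big(z-\frac i\mu\Big)\right].
\ee
Here $e_g$ is the power series defined for real $z$ and $g$ by
\be\label{ode}
e_g''=2\sum_{\ell\ge2}\frac{x_\ell\,l^{\ell-2}}{(\ell-2)!},\qquad l'=\frac1{\sqrt{\re e_g}},
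\ee
with $e_g(0)=1$, $e_g'(0)=2g$, $l(0)=0$, and then continued to complex argument. For $x_\ell=0$ the
bracket in Eq.~\ref{main} is $1/(2\mu)+\mu/2+\mu gz$, which has a non-degenerate stationary point at
$(\mu,z,g)=(1,0,0)$. The symbol ``stat'' denotes the value at the continuation of this point. Thus
Eq.~\ref{main} defines a unique power series, and each coefficient follows by finitely many algebraic
steps.

\subsection{Equilibrium on the axis}\label{sec:axis}

We match through the energy of equilibrium configurations. The stationary axisymmetric vacuum metrics
are
\be
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[{\rm e}^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\ee
The Ernst potential $\cE=f+i\psi$ obeys $f\nabla^2\cE=(\nabla\cE)^2$\cite{Ernst}. It determines $\omega$
through $\omega_{,\rho}=-\rho\psi_{,z}/f^2$, $\omega_{,z}=\rho\psi_{,\rho}/f^2$, and $\gamma$ through
another quadrature. On a regular axis $\omega=\gamma=0$. The analytic axis value $e(z)=\cE(0,z)$ can be
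chosen freely, and it fixes the solution nearby\cite{HE}.

The axis is a totally geodesic surface with metric $-f\,dt^2+dz^2/f$, and its normal frames are dragged
with angular velocity $\psi'/2$. The curvatures of this metric and of this connection give the axial
component of the tidal field, $W=E+iB=e''/2$. The lines of constant $t$ on the axis are geodesics with
proper length $dl=dz/\sqrt f$. A static particle with its spin along the axis therefore has
$x_\ell=a^\ell\,d^{\ell-2}W/dl^{\ell-2}$. This explains Eq.~\ref{ode}: in units of $a$, $e_g$ is the
background in which a static observer at $z=0$ measures the given tides and has acceleration $g$.

Let us restrict Eq.~\ref{action} to time-independent configurations on the axis. Then $L_\perp$ drops
out, and the Killing energy is $\sqrt f\,\cM\cosh\chi+J\psi'/2$, where $\chi$ is the rapidity of $p^\mu$.
This is even in $\chi$, by the symmetry $(t,\phi)\to(-t,-\phi)$. Hence $\chi=0$, and the equilibrium
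energy is the stationary value of
\be\label{V}
V=\sqrt f\,\cM+\tfrac12J\psi'.
\ee
We take $a$ to be small. The backgrounds may depend analytically on $a$, and at $a=0$ we require
$f'(0)=0$ and $f''(0)\neq0$. Then $V$ has a unique stationary point near the origin. We need two facts
about its value there.

\emph{The equilibrium energy determines $\cM$.} Suppose that two mass functions first differ at order
$a^n$, by a polynomial $\delta\cM$. Their energies then differ by $\sqrt f\,\delta\cM|_{z=0}+O(a^{n+1})$.
The derivatives of $W$ at the origin are arbitrary, apart from $\re W\ne0$. Equal energies therefore imply
$\delta\cM=0$. In particular, no monomial in $E_\ell$ and $B_\ell$ is redundant.

\emph{For the mass function of Eq.~\ref{main}, the equilibrium energy is}
\be\label{K}
\stat_{\mu,z}\,\cK(\mu,z;e),\qquad
\cK(\mu,z;e)\equiv\frac{m^2}{2\mu}+\frac\mu2\re e\Big(z-\frac{iJ}\mu\Big).
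\ee
To see this, note that the stationary value is unchanged by shifts of $z$ and of $\psi$. It increases by
$\varpi J$ under $e\to e+2i\varpi z$, with $\varpi$ real. It is multiplied by $\nu$ under
$e(z)\to\nu^2e(z/\nu)$, as follows from $\mu\to\mu/\nu$.

Now fix a point $l$ of the axis. Let $e^{l,\eta}$ be the background that has the same $W$ as $e$, as a
function of proper length, and the same $z$, $e$ and $\psi'$ at $l$, but with $d\sqrt f/dl$ increased there
by $\eta$. The transformations just listed bring $e^{l,\eta}$ to the form $e_g$, so Eqs.~\ref{main} and
\ref{V} give
\be\label{Vl}
V(l)=\stat_{\mu,z,\eta}\,\cK(\mu,z;e^{l,\eta}).
\ee
Let $(\mu,z)$ be the stationary point of Eq.~\ref{K}. Since $e^{l,0}=e$, the point $(\mu,z,\eta=0)$ is
stationary in $\mu$ and $z$ for every $l$. At $a=0$, the derivative $\partial_\eta\cK$ at this point has a
simple zero at $l=0$, so for small $a$ we can choose $l$ such that it vanishes. For this $l$ we have found
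the stationary point of Eq.~\ref{Vl}. Thus $V(l)=\cK(\mu,z;e)$ and $dV/dl=\partial_l\cK|_{\eta=0}=0$, which
proves Eq.~\ref{K}.

It remains to show that a black hole has this same energy.

\section{Spinning Black Holes In Tidal Fields}

\subsection{Exact solutions}

Let $\cE_0=f_0+i\psi_0$ be any seed solution that is regular in a small ball, with $f_0'(0)=0$ and
$f_0''(0)\ne0$ on the axis. We denote its axis values by $s=f_0+i\psi_0$ and $\bar s=f_0-i\psi_0$. For a
spectral parameter $K$, set $\xi_\pm^2=z\pm i\rho-K$ and $r=\xi_+\xi_-$, and let $\partial_\pm$ be the
derivatives with respect to $z\pm i\rho$. The Ernst equation is the integrability condition of\cite{Neu,NM}
\be\label{LP}
2f_0\,dU=\begin{pmatrix}d\bar\cE_0&\tilde d\bar\cE_0\\ \tilde d\cE_0&d\cE_0\end{pmatrix}U,\qquad
\tilde d=2\xi_-d\xi_+\,\partial_++2\xi_+d\xi_-\,\partial_-.
\ee
Let $U(K)$ be the solution that equals the identity at $\xi_\pm=0$. It is analytic in $\xi_\pm$ and $K$.
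The system is invariant under $\xi_+\leftrightarrow\xi_-$, and reversing the sign of either $\xi$ reverses
only its off-diagonal entries. Hence the diagonal entries of $U$ are analytic in $(\rho^2,z,K)$, and the
off-diagonal entries are $r$ times such functions.

Take real $K_{1,2}=z_0\pm\sigma$, with distances $r_{1,2}\geq0$, and two phases $b_{1,2}$. Let $\beta_j$ be
the ratio of the first to the second component of $U(K_j)(b_j,1)^T$. The two-soliton B\"acklund
transformation\cite{Neu} gives the new solution
\be\label{BT}
\cE=\frac{Z\cE_0-2\sigma\bar\cE_0}{Z+2\sigma},\qquad Z=r_2\beta_2-r_1\beta_1.
\ee
Let $M=Gm$, with $0<a<M$, and define $\sigma_0=\sqrt{M^2-a^2}$ and $R_\pm=M\pm\sigma_0$. We choose
\be\label{b}
b_1=-\frac{\sigma_0+ia}M,\qquad b_2=\frac{\sigma_0-ia}M,
\ee
and fix $z_0$ and $\sigma$ by
\be\label{par}
f_0(K_1)=f_0(K_2)\equiv F,\qquad\sigma=\frac{\sigma_0\sqrt F}w,\qquad w\equiv1+\frac{aD}{\sqrt F},
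\ee
where $D=(\psi_1-\psi_2)/(2\sigma)$ and $\psi_j=\psi_0(K_j)$. After the first condition is divided by
$\sigma$ and the second is squared, both are analytic in $z_0$ and $\sigma^2$. Since $f_0''(0)\neq0$, the
implicit function theorem gives $z_0$, $\sigma/\sigma_0$, $F$ and $D$ as analytic functions of
$(a,\sigma_0^2)$ near zero. For $\cE_0=1$ the solution is Kerr. We now show that for every seed it is a
black hole in equilibrium, with the area and spin of Kerr.

On the axis $\tilde d=\pm d$ above and below $K_j$, and Eq.~\ref{LP} gives
$\beta_j=\pm(\bar s+p_j^\pm)/(s-p_j^\pm)$. The constants follow from $\beta_j=b_j$ at $K_j$:
\be\label{p}
p_1^\pm=i\Big(\psi_1\mp\frac{FR_\pm}a\Big),\qquad p_2^\pm=i\Big(\psi_2\mp\frac{FR_\mp}a\Big),\qquad
p_2^\pm-p_1^\pm=\frac{2i\sigma\sqrt F}a,
\ee
where the last relation uses Eq.~\ref{par}. On the upper and lower axes, $z>K_1$ and $z<K_2$, we then have
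$Z+2\sigma=2f_0[(z-K_2)/(s-p_2^\pm)-(z-K_1)/(s-p_1^\pm)]$. The axis values $e_\pm$ of Eq.~\ref{BT} therefore
satisfy
\be\label{cross}
\frac{e_\pm-p_2^\pm}{e_\pm-p_1^\pm}=\frac{z-K_1}{z-K_2}\;\frac{s-p_2^\pm}{s-p_1^\pm}.
\ee
Thus $e_+(K_1)=p_2^+$ and $e_-(K_2)=p_1^-$ are imaginary. We differentiate Eq.~\ref{cross}, and use
$s(K_1)-p_1^+=F(a+iR_+)/a$, $s(K_2)-p_2^-=F(a-iR_+)/a$ and $a^2+R_+^2=2MR_+$. This gives
\begin{align}\label{slopes}
e_+'(K_1)&=\frac{i\sqrt F}a+\frac{2\sigma}{a(a+iR_+)}=2(\kappa+i\Omega),\nn\\
e_-'(K_2)&=\frac{i\sqrt F}a-\frac{2\sigma}{a(a-iR_+)}=-2(\kappa-i\Omega),
\end{align}
with the same two real constants at both ends:
\be\label{kO}
\kappa=\frac\sigma{2MR_+},\qquad\Omega=\frac{M\sqrt F-\sigma}{2Ma}.
\ee

For small $M$ at fixed $a/M$, and in a small enough ball, the $\beta_j$ are close to their Kerr values. So
$Z+2\sigma$ has no zeros, and $\cE$ is analytic in $r_1$ and $r_2$ up to $\rho=0$. The metric is regular at
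the ergosurface\cite{CGMS}, and $\omega$ and $\gamma$ are constant on each of the three segments of
$\rho=0$. Their jumps at $K_1$ are integrals over a vanishingly small arc, so they depend only on the
leading behavior
\be
\cE=p_2^++\tfrac12h_+(r_1+z-K_1)+\tfrac12h_-(r_1-z+K_1)+O(r_1^2).
\ee
Here $h_+=2(\kappa+i\Omega)$, and the Ernst equation requires $(h_++h_-)\re h_+=h_+^2$, that is
$h_-=i\Omega h_+/\kappa$. The leading terms are then the Ernst potential of the flat metric
\be
-\kappa^2X^2dt^2+dX^2+dY^2+Y^2(d\phi-\Omega\,dt)^2,
\ee
with $\rho=\kappa XY$ and $z-K_1=\kappa(X^2-Y^2)/2$. Setting $\omega=\gamma=0$ on the upper axis, we obtain
$\omega=1/\Omega$ and ${\rm e}^{2\gamma}=-\Omega^2/\kappa^2$ on the middle segment. This segment is thus a
horizon, with surface gravity $\kappa$ and angular velocity $\Omega$. By Eq.~\ref{slopes} the jumps at $K_2$
are the reverse ones, so $\omega=\gamma=0$ on the lower axis too. There is no strut and no NUT charge.

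For any such horizon, the Komar mass is $M_H=[\psi(K_2)-\psi(K_1)]/(4\Omega)$, the area is
$A=4\pi\sigma/\kappa$, and the angular momentum obeys the Smarr relation
$M_H=\sigma+2\Omega J_H$\cite{Carter,Tom83}. From Eqs.~\ref{par} and \ref{p} we have
$p_1^--p_2^+=2i\sqrt F(M\sqrt F-\sigma)/a$, and hence
\be\label{AJ}
M_H=M\sqrt F,\qquad A=8\pi MR_+,\qquad J_H=Ma=GJ.
\ee
The area and the spin are the adiabatic invariants of the hole, and they do not depend on the seed. The
family thus describes one and the same black hole in different environments.

\subsection{The point particle limit}

Tree level refers to $M\to0$ at fixed $a$, whereas black holes have $a\le M$. We now show that the exterior
field is jointly analytic at $M=a=0$, so that both regimes are described by one Taylor series. Define
\be\label{P}
P=U(K_1)\begin{pmatrix}-M&-\sigma_0-ia\\ \sigma_0-ia&M\end{pmatrix}U(K_2)^T.
\ee
The middle matrix equals $M(b_1,1)^T(b_2,1)$. Hence $\beta_1=P_{12}/P_{22}$, $\beta_2=P_{21}/P_{22}$, and
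\be\label{PQ}
\frac{2\sigma}Z=\frac{P_{22}}Q,\qquad Q\equiv\frac{r_2P_{21}-r_1P_{12}}{2\sigma}.
\ee
Take the field point near a fixed sphere $\Sigma$ around the origin, and regard $\sigma_0$ as an independent
variable. Reversing $\sigma_0$ exchanges $K_1$ with $K_2$ and transposes $P$. Therefore $P_{22}$ and $Q$ are
analytic in $(M,a,\sigma_0^2)$, and hence in $(M,a)$. At $M=a=0$ we have $P_{22}=0$ and
$Q=r\det U/\sqrt F\ne0$. So $\cE$ is analytic at $M=a=0$, where it equals $\cE_0$. The same follows for
$\omega$ and $\gamma$ by quadrature. In particular, identities for the exterior field that hold for $a<M$
extend to $M=0$, and no choice of branch is involved.

At $M=0$ we may set $\sigma_0=ia$. Only one entry of the middle matrix in Eq.~\ref{P} survives, and
\be
\frac{2\sigma}Z=\frac{2\sigma\,U_{21}(K_1)U_{22}(K_2)}
{r_2U_{21}(K_1)U_{12}(K_2)-r_1U_{11}(K_1)U_{22}(K_2)}.
\ee
A factor $r_1$ cancels, and what remains is analytic in $(\rho^2,z)$ throughout the ball. The limit $G\to0$
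is therefore a regular vacuum background. Its axis potential $e(z)$ is not that of the seed. It obeys
Eq.~\ref{cross}, now for complex $z$ as well, with
\be\label{p0}
p_1=F+i\psi_1,\qquad p_2=-F+i\psi_2,\qquad p_1-p_2=2F/w.
\ee
Here $K_1$ and $K_2$ are complex conjugates, and $f_0$, $\psi_0$ are continued analytically. Since
$e=s+O(a)$, the tidal moments of these backgrounds are arbitrary, order by order in $a$.

\subsection{Matching}

For a variation $\delta$ of a stationary vacuum metric, let $k(\delta)$ be the Iyer--Wald surface charge of
$\partial_t$ on $\Sigma$, in geometric units\cite{IW}. At $G=0$, $k(\partial_G)$ is the Killing energy of the
source of the linear field $\partial_Gg_{\mu\nu}$\cite{AD}. It is gauge invariant, and it is unaffected by
adding a regular vacuum perturbation. In the EFT it is thus the stationary value of Eq.~\ref{V}.

For the black hole, the first law gives $k(\delta)=\kappa\,\delta A/(8\pi)+\Omega\,\delta J_H$\cite{IW}. At
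fixed $m$, $J$ and seed we have $\partial_G=m\partial_M$, and $\partial_M(MR_+)=R_+(1+M/\sigma_0)$.
Eqs.~\ref{kO} and \ref{AJ} then yield
\be\label{energy}
k(\partial_G)=\frac{m\sigma}{2M}\Big(1+\frac M{\sigma_0}\Big)+\frac{m(M\sqrt F-\sigma)}{2M}
=\frac{m\sqrt F}2\Big(1+\frac1w\Big).
\ee
Both sides are analytic, so this also holds at $G=0$.

We now express it through the background $e$. Set $\mu=mw/\sqrt F$. Then Eq.~\ref{par} gives $\sigma=iJ/\mu$,
so that $K_2=z_0-iJ/\mu$, and it also gives $F-JD/\mu=F/w$. From Eqs.~\ref{cross} and \ref{p0} we obtain
\begin{align}
\re e(K_2)&=\re p_1=F+i\sigma D=\frac Fw,\nn\\
e'(K_2)&=\frac{p_1-p_2}{-2\sigma}\;\frac{s(K_2)-p_1}{s(K_2)-p_2}
=-\frac{F}{w\sigma}\;\frac{-2i\sigma D}{2F}=\frac{iD}w,
\end{align}
where $F$, $D$ and $w$ are real. At the point $(\mu,z_0)$, the function in Eq.~\ref{K} therefore satisfies
\begin{align}
2\,\partial_z\cK&=\mu\re e'(K_2)=0,\nn\\
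2\,\partial_\mu\cK&=-\frac{m^2}{\mu^2}+\re\Big[e(K_2)+\frac{iJ}\mu e'(K_2)\Big]
=-\frac F{w^2}+\frac{F-JD/\mu}w=0,\nn\\
\cK&=\frac{m\sqrt F}{2w}+\frac{m\sqrt F}2=k(\partial_G).
\end{align}
The energy of the black hole is thus exactly that of Eq.~\ref{K}. By Section~\ref{sec:axis}, the mass
function of Eq.~\ref{main} reproduces this energy, and no other mass function does. This establishes the main
result.

The same action also reproduces all the multipole moments of the field at order $G$. These moments are the
symplectic fluxes through $\Sigma$ of $\partial_Gg_{\mu\nu}$, paired with regular stationary axisymmetric
perturbations $\delta$ of the background. For the particle, Green's identity equates this flux to the
variation of the equilibrium energy. For the black hole, the flux equals
$\delta k(\partial_G)-\partial_Gk(\delta)$, by the definition of $k$. Here $k(\delta)$ vanishes for all $G$, by
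the first law and Eq.~\ref{AJ}. Both fluxes are therefore the variation of Eq.~\ref{K}.

\section{Applications And Comparison With The State Of The Art}

\subsection{Explicit Wilson coefficients}

Let us first keep only $x_2$. Then $e_g=1+2gz+x_2z^2$, and the stationary point is $z=0$, $\mu^2=1-E_2$,
$g=-B_2/\mu$, with $\cM=m\mu$. To first order in $x_3$ this point need not be corrected, and
\be
\delta e_g(\zeta)=x_3\int_0^\zeta\frac{(\zeta-z)^2\,dz}{\sqrt{1+2gz+E_2z^2}},\qquad
\delta\cM^2=m^2\mu^2\re\delta e_g(-i/\mu).
\ee
Hence, up to terms with at least two derivatives of the curvature,
\be\label{tower}
\frac{\cM^2}{m^2}=1-E_2-\im\left[x_3\int_0^1\frac{(1-t)^2\,dt}{\sqrt{1-(1+t^2)E_2+2itB_2}}\right].
\ee
This gives, for every $n$, the couplings with $n$ curvatures and $2n$ or $2n+1$ spins. Those with $2n$ spins
are absent from $\cM^2$ for all $n\ge2$.

Next, let us expand to quadratic order at any order in spin. With $T(z)=\sum x_\ell z^\ell/\ell!$,
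Eq.~\ref{ode} gives $e_g=1+2gz+2T+2gT_1+2T_2+O(x^3)$, where
\be
T_1''=-\tfrac12z^2T''',\qquad T_2''=-T'''\int_0^z\re T\,dz,
\ee
with vanishing initial data. To leading order the stationary point is $\mu=1-\re(T+iT')$, $g=-\re T'$,
$z=-\re T_1$, with all functions evaluated at $-i$. Thus
\be
\cM/m=1+\re T-\tfrac12\left[\re(T+iT')\right]^2-\re T'\re T_1+\re T_2+O(x^3).
\ee
Inserting the series and squaring, we find
\begin{align}\label{quad}
\frac{\cM^2}{m^2}={}&1+2\sum_{\ell\ge2}\re c_\ell
+\sum_{j,\ell\ge2}\bigg\{\left[1-(j-1)(\ell-1)\right]\re c_j\re c_\ell\nn\\
&-\frac{j(\ell-1)(\ell-2)}{\ell+1}\im c_j\im c_\ell
-\frac{2\ell(\ell-1)(\ell-2)\,E_j\re\left[(-i)^jc_\ell\right]}{(j+1)!\,(j+\ell-1)(j+\ell)}\bigg\},
\end{align}
up to $O(x^3)$. Together, Eqs.~\ref{tower} and \ref{quad} contain all terms through the seventh order in
spin:
\begin{align}\label{seven}
\frac{\cM^2}{m^2}={}&1-E_2-\frac{B_3}3+\frac{E_4}{12}+\frac{B_5-11E_2B_3+5B_2E_3}{60}\nn\\
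&-\frac{E_6-34E_2E_4-18B_2B_4+14E_3^2+30B_3^2}{360}\nn\\
&-\frac{B_7-73E_2B_5+42B_2E_5+93E_3B_4-176B_3E_4}{2520}\nn\\
&-\frac{43E_2^2B_3-14B_2^2B_3-42E_2B_2E_3}{280}+O(a^8).
\end{align}

Three known results provide checks, and none of them was used in the derivation. First, the linear term of
Eq.~\ref{quad} is Eq.~\ref{linear} with $C_\ell=1$\cite{LS}. Second, Eq.~\ref{seven} has no curvature-squared
term at fourth order in spin, consistently with Refs.~\refcite{SiV,BKSKV}. Third, consider a complex self-dual
background, in which $\bar e$ is constant. In Eq.~\ref{K}, $\re e$ then stands for $[e(\zeta)+\bar e]/2$, with
$\zeta=z-iJ/\mu$. Stationarity gives $e'(\zeta)=0$ and the energy $m\sqrt{f(\zeta)}$. This is a spinless
particle at rest at a complex position, which is the nonlinear Newman--Janis shift of
Refs.~\refcite{GMOOV,Kim}. To our knowledge, the mixed-helicity terms of cubic and higher order, starting with
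the absence of $E_2^3$ and $E_2B_2^2$ and with the last line of Eq.~\ref{seven}, had not been derived from
General Relativity.

\subsection{The binary potential and open sectors}

Eqs.~\ref{main} and \ref{V} give the contribution of the tree-level couplings to the static potential of a
binary with spins along the separation, at linear order in one mass and at every PN order. For a Kerr
companion, $e=1-2Gm_2/(r-ia_2)$, where $r$ is now the Boyer--Lindquist radius. At first order in $G$ we recover
the known potential $-Gmm_2r/[r^2+(a+a_2)^2]$\cite{VS}. For $a_2=0$ we have $W=-2Gm_2/r^3$ and
$d/dl=\sqrt{1-2u}\,d/dr$, with $u=Gm_2/r$. Then $V=\sqrt{1-2u}\,\cM$, and Eq.~\ref{seven} gives
\be
\frac{\cM^2}{m^2}=1+2u\,\frac{a^2}{r^2}-\Big(2u-\frac92u^2\Big)\frac{a^4}{r^4}
+\Big(2u-\frac{15}2u^2+\frac{61}{10}u^3\Big)\frac{a^6}{r^6}+O(a^8).
\ee
The term $u^3a^6$ is of 8PN order for a rapidly rotating hole. It is the first one that needs the matching at
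cubic order in the curvature.

Two parts of the Kerr action are not determined here. The first is $L_\perp$, which generic orbits also probe,
so our result does not by itself complete a further PN order of the binary Hamiltonian. The second consists of
the terms in the Wilson coefficients with explicit powers of $Gm$. For a physical black hole these are
comparable to the tree-level terms, but they depend on the scheme in which the loops of the EFT are evaluated.
The solutions of Eqs.~\ref{BT}--\ref{par} are exact in $G$, and supply the General Relativity side of that
matching for the equilibrium sector. Finally, Eq.~\ref{K} does not depend on the choice of worldline variables
or of operator basis, so it can be used to test any proposed Kerr action at every order in the curvature.

\end{document}
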